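\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tst}{T_{\mathrm{st}}}

\begin{document}

\title{The time needed for approximate quantum fractional revival\\ in paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paths and cycles with pretty good state transfer or pretty good fractional revival are known, but their classification does not say how long one has to wait. We show that on $n$ vertices even transfer probability $1/2$ takes time at least $\exp(c(\log n)^{3/2})$, so polynomial time never suffices. Any inverse polynomial error takes time exponential in a power of $n$. For error $\eps\le n^{-4}$ the time is $\exp(\Theta(n\log(1/\eps)))$. We also determine, for every graph with pretty good fractional revival or state transfer, the exact exponent with which the time grows as $\eps\to0$.
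\end{abstract}

\section{Introduction}

A network of uniformly coupled qubits is described by a graph with adjacency matrix $A$, and a single excitation evolves under the transition matrix
\[
U(t)=e^{itA}.
\]
Bose \cite{Bose} proposed using such a network, and in particular a path, as a quantum wire. Since exact transfer is rare, an approximate notion was introduced in \cite{GKSS,VZ}: there is \emph{pretty good state transfer} (PGST) from $u$ to $v$ if $|U(t)(u,v)|$ comes arbitrarily close to $1$. In \emph{fractional revival} \cite{CCTVZ}, the state may end in a superposition over $u$ and $v$. Its approximate version, \emph{pretty good fractional revival} (PGFR), was introduced by Chan, Drazen, Eisenberg, Kempton and Lippner \cite{CDEKL}.

Building on \cite{GKSS,vB,PB}, the paper \cite{CDEKL} finds all pairs with PGFR in paths and cycles. In the cycle $C_n$ they are the antipodal pairs when $n=2p^k$ with $p$ prime. In the path $P_n$ with vertices $1,\dots,n$, put $N=n+1$. The pairs $u\ne v$ are then the following, and the first three families have PGST.
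\begin{itemize}
\item[(P1)] $N$ is an odd prime and $u+v=N$.
\item[(P2)] $N=2^k$ and $u+v=N$.
\item[(P3)] $N=2^kp$ with $k\ge1$ and $p$ an odd prime, $u+v=N$, and $2^{k-1}$ divides $u$.
\item[(P4)] $N=5\cdot2^k$ and $\{u,v\}$ is $\{2^k,3\cdot2^k\}$ or $\{2\cdot2^k,4\cdot2^k\}$.
\end{itemize}

These classifications rest on Kronecker's approximation theorem, which gives no bound on the time. Yet the time decides whether the phenomenon can be used. The issue goes back to \cite{GKSS}, and Coutinho and Guo \cite{CG} list finding the transfer times as an open problem. The closest earlier work we know is by Serra, Ferr\'on and Osenda \cite{SFO}. They give numerical evidence, for chains of fixed length, that the time is a power of the inverse error, with an exponent governed by the number of rationally independent eigenvalues. Lippner and Shi \cite{LS} obtain fast transfer by adding loop weights to the path. Here we prove lower and upper bounds for the unmodified graphs.

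Call $1-|U(t)(u,u)|^2-|U(t)(u,v)|^2$ the \emph{leakage} at time $t$, and define
\begin{align*}
T_\eta(\eps)&=\inf\{t>0:\text{the leakage is at most }\eps\text{ and }|U(t)(u,v)|^2\ge\eta\},\\
\Tst(\eps)&=\inf\{t>0:|U(t)(u,v)|^2\ge1-\eps\}.
\end{align*}
The threshold $\eta$ excludes approximate periodicity. Thus PGFR means that, for some $\eta>0$, the time $T_\eta(\eps)$ is finite for every $\eps>0$. In paths and cycles $\eta=1/2$ always works, and we write $T=T_{1/2}$. Our main results are the following.

\begin{theorem}\label{thm:paths}
There are absolute constants $c,C,n_0>0$ such that, for every pair with PGFR in $P_n$ with $n\ge n_0$ and every $0<\eps\le1/2$:
\begin{enumerate}
\item $T(\eps)\ge\exp\big(c(\log n)^{3/2}\big)$;
\item $T(\eps)\ge\exp\big(c\min\{n,\eps^{-1/3}\}\big)$;
\item $T(\eps)\le(n/\eps)^{Cn}$, and $T(\eps)\ge\eps^{-cn}$ if $\eps\le n^{-4}$.
\end{enumerate}
If the pair has PGST, the same bounds hold for $\Tst(\eps)$.
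\end{theorem}

\begin{theorem}\label{thm:cycles}
The same statements hold for every pair with PGFR in $C_n$, with $\eps^{-1/3}$ improved to $\eps^{-1}$ and $n^{-4}$ improved to $n^{-2}$.
\end{theorem}

The first bound comes from an estimate that holds for all lengths and all vertices. It also covers the Laplacian walk on a path, which is the Heisenberg chain of \cite{Bose}.

\begin{theorem}\label{thm:disp}
There are absolute constants $c,C>0$ such that, for the adjacency or Laplacian walk on $P_n$ or $C_n$ with $n\ge3$, all vertices $a,b$ and all $t\ge6\sqrt n$,
\[
|U(t)(a,b)|\le C\exp\left(-c\,\frac{(\log n)^3}{(\log t)^2}\right).
\]
\end{theorem}

So for $6\sqrt n\le t\le n^K$, every amplitude is $O(n^{-c/K^2})$.

For a fixed graph we find the exact growth rate as $\eps\to0$, which makes the scaling law of \cite{SFO} a theorem. A pair with PGFR splits the eigenvalues in its support into two groups (see Section~\ref{sec:pgfr}). Let $r$ be the dimension of the $\Q$-span of the differences of eigenvalues in the same group. Let $r'\in\{r,r+1\}$ be the dimension of the span of all their differences. Let $\eta_*$ be the supremum of the admissible thresholds $\eta$.

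\begin{theorem}\label{thm:exponent}
Suppose $u$ and $v$ have PGFR in any graph, and let $0<\eta<\eta_*$. Then, as $\eps\to0$,
\[
T_\eta(\eps)=\eps^{-\max\{r-1,0\}/2+o(1)}.
\]
If they have PGST, then $\Tst(\eps)=\eps^{-(r'-1)/2+o(1)}$.
\end{theorem}

For paths and cycles the dimensions are as follows, where $\varphi$ is Euler's function.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & C_n & \text{(P1)} & \text{(P2)} & \text{(P3), (P4)}\\ \hline
r & \varphi(n)/2 & (N-3)/2 & \lfloor(N-\gcd(u,N))/2\rfloor & \varphi(2N)/2\\
r' & r & r+1 & r & r
\end{array}
\end{equation}
In family (P1) with $N\ge5$, fractional revival is therefore faster than state transfer by a factor $\eps^{-1/2+o(1)}$.

One case is not settled sharply. For constant $\eps$ we expect the time to be exponential in $n$, but we prove only that it lies between $\exp(c(\log n)^{3/2})$ and $\exp(Cn\log n)$.

Theorem~\ref{thm:disp} uses the bilinear method of Vinogradov and Korobov, in the form presented in \cite{Kar}. Theorem~\ref{thm:exponent} combines Schmidt's theorem \cite{Sch} with lattice transference \cite{Ban}. For the second bound in Theorems~\ref{thm:paths} and~\ref{thm:cycles}, we round the eigenphases and obtain an integer circulant matrix. Galois conjugation forces it to have large rank, although it is close to a real matrix of rank three. The use of determinants on nearly integral sequences goes back to Pisot and Salem \cite{Salem}, and Konyagin \cite{Kon} proved a bound of similar shape for subgroups of finite fields. Our way of growing a minor resembles the rank test of \cite{KS}.

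\section{Pretty good fractional revival}\label{sec:pgfr}

Throughout, $x=t/2\pi$ and $e(y)=e^{2\pi iy}$. We write $\|y\|$ for the distance from $y$ to the nearest integer, and $|\cdot|$ for the Euclidean norm. The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except in the proof of Theorem~\ref{thm:exponent}.

Let $E_\theta$ be the projection onto the $\theta$-eigenspace of $A$, and put $w_\theta=|E_\theta\e_u|^2$. The \emph{support} is the set of $\theta$ with $w_\theta>0$. By \cite[Lemma 2.5]{CDEKL}, a pair with PGFR is strongly fractionally cospectral. This means that $\e_u$ and $\e_v$ have the same support, and that there are a real $\kappa\ne0$ and a partition of the support into groups $\Pi_1,\Pi_2$ with
\[
E_\theta\e_v=\kappa E_\theta\e_u\quad(\theta\in\Pi_1),\qquad
E_\theta\e_v=-\kappa^{-1}E_\theta\e_u\quad(\theta\in\Pi_2).
\]
The vectors $\e_u+\kappa\e_v$ and $\kappa\e_u-\e_v$ then lie in the sums of the eigenspaces for $\Pi_1$ and $\Pi_2$ respectively. Hence, if $|e^{it\theta}-\rho_j|\le\delta$ for all $\theta\in\Pi_j$ and $j=1,2$, then
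\begin{equation}\label{state}
\left|U(t)\e_u-\frac{\rho_1+\kappa^2\rho_2}{1+\kappa^2}\,\e_u-\frac{\kappa(\rho_1-\rho_2)}{1+\kappa^2}\,\e_v\right|\le\delta .
\end{equation}
In particular the leakage is at most $\delta^2$. The next lemma is a converse.

\begin{lemma}\label{lem:align}
If the leakage at time $t$ is at most $\eps$, then for $j=1,2$ there is a real $\xi_j$ with
\[
\sum_{\theta\in\Pi_j}w_\theta\|x\theta-\xi_j\|^2\le\eps/4.
\]
\end{lemma}
\begin{proof}
Write $U(t)\e_u=\alpha\e_u+\beta\e_v+f$ with $|f|^2\le\eps$. Applying $E_\theta$ gives $(e^{it\theta}-z)E_\theta\e_u=E_\theta f$, where $z$ depends only on the group of $\theta$. So $\sum_{\theta\in\Pi_j}w_\theta|e^{it\theta}-z|^2\le\eps$. Let $e(\xi_j)$ be a point of the unit circle nearest to $z$. Then
\[
4\|x\theta-\xi_j\|\le|e^{it\theta}-e(\xi_j)|\le2|e^{it\theta}-z|.\qedhere
\]
\end{proof}

Fix $\theta_*\in\Pi_1$. Let $\mathcal G$ be the closure of the set of points $\big(e(x(\theta-\theta_*))\big)_\theta$, where $x\in\R$ and $\theta$ runs over the support. Let $\mathcal R$ be the set of $\rho$ for which the point equal to $1$ on $\Pi_1$ and to $\rho$ on $\Pi_2$ lies in $\mathcal G$. This is a closed subgroup of the circle. By Lemma~\ref{lem:align}, (\ref{state}) and compactness,
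\begin{equation}\label{eta}
\eta_*=\frac{\kappa^2}{(1+\kappa^2)^2}\max_{\rho\in\mathcal R}|1-\rho|^2\ \ge\ \frac{3\kappa^2}{(1+\kappa^2)^2}.
\end{equation}
The inequality holds because PGFR makes $\mathcal R$ nontrivial, so that it contains a point with argument in $[2\pi/3,\pi]$. Likewise, PGST means that $\kappa=\pm1$ and $-1\in\mathcal R$. Since $U(-t)=\overline{U(t)}$, we may use negative times when proving upper bounds.

\subsection{A spectral characterization of the revival time}

We begin with a quantitative form of Kronecker's theorem.

\begin{lemma}\label{lem:transfer}
Let $\Lambda$ be a full lattice in an $m$-dimensional Euclidean space $V$, let $\omega\in V$, and let $X>0$. Suppose that $|\ell\cdot\omega|\ge m/X$ for every nonzero $\ell$ in the dual lattice $\Lambda^*$ with $|\ell|\le m$. Then every point of $V$ is within distance $1$ of $x\omega+\Lambda$ for some $|x|\le X$.
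\end{lemma}
\begin{proof}
The ellipsoid $B=\{x\omega+f:x^2/X^2+|f|^2\le1\}$ has support function $(X^2(\ell\cdot\omega)^2+|\ell|^2)^{1/2}$. This is at least $m$ on $\Lambda^*\setminus\{0\}$. Banaszczyk \cite{Ban} proved that the covering radius of an $m$-dimensional lattice, times the length of the shortest nonzero dual vector, is at most $m/2$. Applying this in the Euclidean norm with unit ball $B$ gives $\Lambda+B=V$.
\end{proof}

\begin{lemma}[Schmidt \cite{Sch}]\label{lem:schmidt}
Let $1,\alpha_1,\dots,\alpha_m$ be real algebraic numbers that are linearly independent over $\Q$, and let $\vartheta>0$. There is $c>0$ such that, for all nonzero $q\in\Z$ and $\ell\in\Z^m$,
\[
\max_i\|q\alpha_i\|\ge c|q|^{-1/m-\vartheta},\qquad
\Big\|\sum_i\ell_i\alpha_i\Big\|\ge c\prod_i\max\{1,|\ell_i|\}^{-1-\vartheta}.
\]
\end{lemma}

\noindent\emph{Proof of Theorem \ref{thm:exponent}.}
Put $m=r$ when bounding $T_\eta$, and $m=r'$ when bounding $\Tst$.

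We first prove the lower bounds. Since $|U(t)(u,v)|=O(t)$, any admissible time has $x\ge c$. This settles $m\le1$. For $m\ge2$, there are fixed, linearly independent algebraic numbers $\omega_1,\dots,\omega_m$ with $\|x\omega_i\|=O(\sqrt\eps)$ at every admissible time. For $T_\eta$, take differences within the groups and use Lemma~\ref{lem:align}. For $\Tst$, we have $U(t)\e_u=\beta\e_v+O(\sqrt\eps)$, so $e^{it\theta}=\pm\beta+O(\sqrt\eps)$ on the support, and we take doubled differences.

Let $q$ be the integer nearest to $x\omega_1$. It is nonzero for small $\eps$, and $\|q\omega_i/\omega_1\|=O(\sqrt\eps)$ for $i\ge2$. The first inequality of Lemma~\ref{lem:schmidt} gives $x\ge\eps^{-(m-1)/2+o(1)}$.

For the upper bounds, let $\omega_1,\dots,\omega_{r'}$ be a $\Z$-basis of the group generated by all differences in the support. If $r'=r+1$, choose it so that $\omega_1,\dots,\omega_r$ generate the differences within the groups and $\omega_{r'}$ is a difference across the groups. Take the point of $\mathcal G$ that attains the maximum in (\ref{eta}). It prescribes a value modulo $1$ for each $x\omega_i$.

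By (\ref{state}), it suffices to attain these values within $\delta_i$, where $\delta_i=c\sqrt\eps$ for $i\le m$ and $\delta_i$ is a small constant for $i>m$. An index $i>m$ occurs only for $T_\eta$ with $r'=r+1$. Its error affects only the relative phase of the two groups, and is absorbed by $\eta<\eta_*$.

Apply Lemma~\ref{lem:transfer} to the lattice $\bigoplus_i\delta_i^{-1}\Z$ and the vector $(\omega_i/\delta_i)_i$. We need a lower bound on $|\sum\ell_i\omega_i|$ for nonzero integer vectors with $|\ell_i|\le r'/\delta_i$. If $r'=1$, a constant will do. Otherwise $m\ge1$, and the second inequality of Lemma~\ref{lem:schmidt}, applied to the ratios $\omega_i/\omega_1$, gives $c\,\eps^{(m-1)(1+\vartheta)/2}$. So we may take $X=O(\eps^{-(m-1)(1+\vartheta)/2})$, and $\vartheta>0$ is arbitrary.
\qed

\medskip
Schmidt's constants are ineffective. For bounds that are uniform in $n$ we use norms instead.

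\begin{lemma}\label{lem:upper}
Let a graph have $n$ vertices and maximum degree $\Delta$, and let its eigenvalues generate a field of degree $d$. If $u,v$ have PGFR with $\eta_*\ge3/5$, then for $0<\eps\le1/2$,
\[
T(\eps)\le2\pi n\big(200\,\Delta\, n^{3/2}\eps^{-1/2}\big)^{d-1}.
\]
If they have PGST, the same bound holds for $\Tst(\eps)$.
\end{lemma}
\begin{proof}
Let $\omega=(\theta-\theta_*)_\theta\in\R^s$, where $s\le n$ is the size of the support. Let $V$ be the smallest subspace defined over $\Q$ that contains $\omega$. It contains every Galois conjugate of $\omega$, and each conjugate has length at most $2\Delta\sqrt n$. By Kronecker's theorem, $\mathcal G$ is the image of $V$ modulo $\Z^s$.

The dual of the lattice $V\cap\Z^s$ is the orthogonal projection of $\Z^s$ onto $V$. Put $\delta=\sqrt\eps/100$, and suppose $\ell\in\Z^s$ has projection $\ell^*$ with $0<|\ell^*|\le n/\delta$. Then $\ell^*\cdot\omega=\ell\cdot\omega$ is an algebraic integer, and it is nonzero by the minimality of $V$. Each of its conjugates is the inner product of $\ell^*$ with a conjugate of $\omega$, so has modulus at most $B=2\Delta n^{3/2}/\delta$. Taking the norm gives $|\ell^*\cdot\omega|\ge B^{-(d-1)}$.

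Now apply Lemma~\ref{lem:transfer}, with the lattice and $\omega$ both scaled by $1/\delta$. Every point of $V$ is within $\delta$ of $x\omega+\Z^s$ for some $|x|\le nB^{d-1}$. Choose a point that attains the maximum in (\ref{eta}). Then (\ref{state}) holds with error $2\pi\delta$. We have $(2\pi\delta)^2\le\eps$ and $\sqrt{3/5}-2\pi\delta>\sqrt{1/2}$, which proves the bound for $T$. In the case of PGST, $U(t)\e_u$ is within $2\pi\delta$ of a multiple of $\e_v$, which proves the bound for $\Tst$.
\end{proof}

Since $\Tst(\eps)\ge T(\eps)$ for $\eps\le1/2$, the lower bounds in Theorems~\ref{thm:paths} and~\ref{thm:cycles} need only be proved for $T$.

\section{Cycles}

The cycle $C_M$ has eigenvalues $\theta_j=2\cos(2\pi j/M)$ for $j\in\Z_M$. Its transition matrix has entries $S(a-b)$, where
\[
S(h)=\frac1M\sum_{j\in\Z_M}e^{it\theta_j}e(jh/M).
\]
We prove two estimates, which will also be used for paths.

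\subsection{Dispersion}

Let $J_{s,k}(Z)$ be the number of solutions of
\[
b_1^i+\dots+b_s^i=b_{s+1}^i+\dots+b_{2s}^i\qquad(1\le i\le k)
\]
in integers $1\le b_1,\dots,b_{2s}\le Z$. Vinogradov's mean value theorem \cite[Chapter VI]{Kar} states that, for $s=k\tau$ with $\tau$ a positive integer,
\begin{equation}\label{vmvt}
J_{s,k}(Z)\le(k\tau)^{6k\tau}(2k)^{4k(k+1)\tau}\,Z^{2s-\frac{k(k+1)}2\left(1-(1-1/k)^\tau\right)}.
\end{equation}

\begin{lemma}\label{lem:disp}
If $M\ge3$ and $X=t/\pi\ge\sqrt M$, then $|S(h)|\le C\exp\big(-c(\log M)^3/(\log X)^2\big)$ for all $h$.
\end{lemma}
\begin{proof}
Write $X=M^\lambda$, so that $\lambda\ge1/2$. We must show that $|S(h)|\le CM^{-c/\lambda^2}$. We may assume that $M$ is large and $\lambda\le\sqrt{\log M}$, since otherwise this is trivial. Put
\[
Z=\lfloor M^{9/20}\rfloor,\qquad k=\lceil20\lambda\rceil\le22\lambda,\qquad s=10k^2,\qquad f(y)=X\cos\frac{2\pi y}M+\frac{hy}M.
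\]
The function $e(f(j))$ has period $M$. So $S(h)$ is the average over $j$ of $Z^{-2}\sum_{a,b=1}^Ze(f(j+ab))$.

Fix $j$ and let $\alpha_i=f^{(i)}(j)/i!$. Replacing $f(j+ab)$ by its Taylor polynomial of degree $k$ causes an error of at most
\[
X\frac{(2\pi Z^2/M)^{k+1}}{(k+1)!}\le e^{2\pi}M^{-\lambda}.
\]
It therefore suffices to bound $W/Z^2$, where $W=\sum_{a,b=1}^Ze\big(\sum_{i=1}^k\alpha_ia^ib^i\big)$.

For $\nu\in\Z^k$, let $J(\nu)$ count the solutions of the system above when the two sides of the $i$th equation differ by $\nu_i$. Then $\sum_\nu J(\nu)=Z^{2s}$ and $J(\nu)\le J(0)=J_{s,k}(Z)$. Also $J(\nu)=0$ unless $|\nu_i|\le sZ^i$ for all $i$. H\"older's inequality in $a$ gives
\[
|W|^{2s}\le Z^{2s-1}\sum_\nu J(\nu)\Big|\sum_ae\Big(\sum_i\alpha_i\nu_ia^i\Big)\Big|.
\]
Applying H\"older's inequality in $\nu$ and expanding the $2s$th power again, we get
\begin{equation}\label{bilinear}
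|W|^{4s^2}\le Z^{8s^2-4s}J(0)^2\prod_{i=1}^kD_i,\qquad
D_i=\sum_{|\mu|\le sZ^i}\Big|\sum_{|\nu|\le sZ^i}e(\alpha_i\mu\nu)\Big|,
\end{equation}
where $\mu$ and $\nu$ now run over integers. Trivially $D_i\le Y_i^2$ with $Y_i=3sZ^i$.

Call $i$ \emph{good} if $4\lambda\le i\le8\lambda$ and $|\cos(2\pi j/M+i\pi/2)|\ge1/\sqrt2$. The second condition holds for all even $i$ or for all odd $i$. So there are at least $\lfloor2\lambda\rfloor\ge\lambda$ good indices. A good index has $2\le i\le k$, and hence
\[
k^{-k}M^{\lambda-i}\le|\alpha_i|\le e^{2\pi}M^{\lambda-i}.
\]
In particular $|\alpha_i|sZ^i\le e^{2\pi}sM^{-6\lambda/5}\le1/2$. For $\mu\ne0$, the inner sum in $D_i$ is thus at most $1/(2|\alpha_i\mu|)$ in modulus. This gives $D_i\le Y_i+(1+\log Y_i)/|\alpha_i|$. Since $Z^i\ge2^{-k}M^{9\lambda/5}$ and $|\alpha_i|Z^{2i}\ge(4k)^{-k}M^{\lambda/5}$, we obtain
\[
D_i\le Y_i^2\,k^{O(k)}(\log M)M^{-\lambda/5}\le Y_i^2\,k^{O(k)}M^{-\lambda/10}
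\]
for every good $i$.

Insert these bounds into (\ref{bilinear}), together with (\ref{vmvt}) for $\tau=10k$. As $k(k+1)\le528\lambda^2$, the result is
\[
|W/Z^2|^{4s^2}\le k^{O(k^3)}Z^{e^{-10}k(k+1)}M^{-\lambda^2/10}\le k^{O(k^3)}M^{-\lambda^2/20}.
\]
Since $4s^2=400k^4$, this gives $|W|/Z^2\le CM^{-c/\lambda^2}$.
\end{proof}

\subsection{Nearly integral cosines}

The next lemma shows that a sampled cosine can stay close to the integers only if its amplitude is very large.

\begin{lemma}\label{lem:cos}
Let $L\ge48$ satisfy $\varphi(L)\ge L/3$. Let $X\ge1$ and $\beta,\xi\in\R$, and write
\[
X\cos(2\pi j/L+\beta)-\xi=m_j+y_j\qquad(j\in\Z_L)
\]
with $m_j\in\Z$ and $|y_j|\le1/2$.
\begin{enumerate}
\item If $\frac1L\sum_jy_j^2\le\sigma^2$ and $\sigma^2\ge1/L$, then $X\ge c\exp(c/\sigma^2)$.
\item If $\sum_{j\ne j_0}y_j^2\le\delta^2$ for some $j_0$ and some $0<\delta\le1/4$, then $X\ge L^{-1}(4\delta)^{-L/16}$.
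\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $|\xi|\le1/2$, so that $|m_j|\le2X$. Let $\zeta=e(1/L)$.

For the first part we may assume $\sigma\le1/100$, since otherwise it follows from $X\ge1$. Consider the $L\times L$ circulant matrices $B=(m_{a-b})$ and $Y=(y_{a-b})$. Their sum has rank at most $3$. The matrix $B$ has the eigenvalue
\[
\sum_jm_j\zeta^{-j}=\frac{XL}2e^{i\beta}-\sum_jy_j\zeta^{-j}.
\]
It is nonzero because the last sum has modulus at most $L\sigma$. Its Galois conjugates $\sum_jm_j\zeta^{-aj}$, for $\gcd(a,L)=1$, are nonzero eigenvalues too. Hence $B$ has rank at least $L/3$.

Put $s_0=\lfloor1/(100\sigma^2)\rfloor\le L/100$. We claim that for each $s\le s_0$ there are sets $I$ and $I'$ of size $s$ such that
\begin{equation}\label{minor}
\det B[I,I']\ne0,\qquad\sum_{a\in I,\,b\in I'}y_{a-b}^2\le s/2.
\end{equation}
Start with the empty sets, and suppose (\ref{minor}) holds for some $s<s_0$. Call a row $a\notin I$ \emph{bad} if $\sum_{b\in I'}y_{a-b}^2>1/8$, and define bad columns in the same way. The sum of these quantities over all rows is at most $sL\sigma^2$. So at most $8sL\sigma^2\le0.08L$ rows are bad, and likewise for columns.

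After deleting the bad rows and columns, $B$ still has rank at least $L/3-0.16L>s$. The Schur complement of $B[I,I']$ in the remaining matrix thus has a nonzero entry, say in position $(a,b)$. Adding $a$ to $I$ and $b$ to $I'$ keeps the determinant nonzero. It increases the sum in (\ref{minor}) by at most $\frac18+\frac18+\frac14=\frac12$. This proves the claim.

Take $s=s_0$. The three largest singular values of $B[I,I']$ are at most $2sX$. Since $B+Y$ has rank at most $3$, the $(i+3)$rd singular value of $B[I,I']$ is at most the $i$th singular value of $Y[I,I']$. The determinant is a nonzero integer, so (\ref{minor}) and the AM--GM inequality give
\[
1\le(2sX)^3\left(\frac{s}{2(s-3)}\right)^{(s-3)/2}\le(2sX)^3e^{3/2}\,2^{-(s-3)/2}.
\]
The first part follows.

For the second part, shift the indices so that $j_0=0$. For a unit $a$ modulo $L$, put
\[
\gamma_a=\sum_jm_j\zeta^{-aj},\qquad\widehat y_a=\sum_{j\ne0}y_j\zeta^{-aj}.
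\]
Then $\gamma_a+y_0+\widehat y_a$ has modulus $XL/2$ if $a=\pm1$, and vanishes otherwise. By Parseval's identity, $\sum_a|\widehat y_a|^2\le L\delta^2$.

Fix a unit $b\ne\pm1$. The algebraic integer $\gamma_1-\gamma_b$ has conjugates $\gamma_a-\gamma_{ab}$, in which $y_0$ cancels. For the four units with $a=\pm1$ or $ab=\pm1$, the modulus is within $2\sqrt L\,\delta$ of $XL/2$, so it lies in $(0,XL]$. The other conjugates equal $\widehat y_{ab}-\widehat y_a$. There are $\varphi(L)-4\ge L/4$ of them, and their squared moduli sum to at most $4L\delta^2$. Taking the norm and using the AM--GM inequality, we get
\[
1\le(XL)^4(4\delta)^{\varphi(L)-4}\le(XL)^4(4\delta)^{L/4}.\qedhere
\]
\end{proof}

\subsection{The revival time}

\noindent\emph{Proof of Theorem \ref{thm:cycles}.}
Let $M=n=2p^k$ and let $u,v$ be antipodal. The two groups consist of the $\theta_j$ with $j$ even and with $j$ odd, and $\kappa=\pm1$. So $\eta_*\ge3/4$ by (\ref{eta}). The eigenvalues generate a field of degree $\varphi(n)/2$, and Lemma~\ref{lem:upper} gives the upper bound.

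For $t\le6\sqrt n$ we have $|U(t)(u,v)|\le\sum_{\ell\ge n/2}(2t)^\ell/\ell!=o(1)$. For $6\sqrt n\le t\le\exp(c(\log n)^{3/2})$ with $c$ small, Lemma~\ref{lem:disp} gives $|U(t)(u,v)|^2<1/2$. This proves the first lower bound.

Now let $t$ be an admissible time for $T(\eps)$. We have just seen that $X=t/\pi\ge1$. Each index $j$ contributes $1/n$ to $w_{\theta_j}$, so Lemma~\ref{lem:align} gives
\[
\sum_{j\text{ odd}}\|x\theta_j-\xi\|^2\le n\eps/4
\]
for some $\xi$. Here $x\theta_{2j+1}=X\cos(2\pi j/L+2\pi/n)$ with $L=p^k$, and $\varphi(L)\ge L/2$.

The first part of Lemma~\ref{lem:cos}, with $\sigma^2=\max\{\eps,1/L\}$, gives $t\ge c\exp(c\min\{n,1/\eps\})$. The factor $c$ in front is absorbed using the first lower bound. If $\eps\le n^{-2}$, the second part applies with $\delta=\sqrt{n\eps}/2\le\eps^{1/4}$, and gives $t\ge\eps^{-cn}$.
\qed

\medskip
To verify (\ref{table}) for cycles, note that $n/p$ is even. So $\theta_j,\theta_{j+n/p},\dots,\theta_{j+(p-1)n/p}$ lie in one group, and their sum is $0$. Thus $p\theta_j$ is a sum of differences within a group. These differences therefore span $\Q(\theta_1)$, and $r=r'=\varphi(n)/2$.

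\section{Paths}

For $P_n$ put $M=2N=2n+2$, and keep the notation $\theta_j$ and $S(h)$ from $C_M$. The eigenvalues of $P_n$ are $\theta_1,\dots,\theta_n$, with unit eigenvectors $\big(\sqrt{2/N}\sin(\pi ja/N)\big)_a$. It follows that
\begin{equation}\label{fold}
U(t)(a,b)=S(a-b)-S(a+b).
\end{equation}
If we let $j$ run over all of $\Z_M$, then the index $j$ contributes
\[
\frac1N\sin^2\frac{\pi ju}N
\]
to $w_{\theta_j}$. In (P1)--(P3), the groups are determined by the parity of $j$, and $\kappa=\pm1$. In (P4), they are given by $j\equiv\pm1$ and $j\equiv\pm2\pmod5$. There $|\kappa|$ is the golden ratio or its inverse, so $\kappa^2/(1+\kappa^2)^2=1/5$. In every case, (\ref{eta}) gives $\eta_*\ge3/5$.

\subsection{Dispersion}

\noindent\emph{Proof of Theorem \ref{thm:disp}.}
For cycles this is Lemma~\ref{lem:disp}, as the Laplacian and adjacency walks have amplitudes of the same modulus. For the adjacency walk on $P_n$, combine the lemma with (\ref{fold}), noting that $6\sqrt n\ge\pi\sqrt M$. The Laplacian of $P_n$ has eigenvalues $2-2\cos(\pi j/n)$ and eigenvectors $\big(\cos(\pi j(a-\frac12)/n)\big)_a$ for $0\le j<n$. Its amplitudes therefore have modulus $|S(a-b)+S(a+b-1)|$, where $S$ is now taken for $C_{2n}$, and the lemma applies again.
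\qed

\medskip
Short times need a separate argument, because $u$ and $v$ may be close together.

\begin{lemma}\label{lem:early}
For large $n$, every pair in (P1)--(P4) has $|U(t)(u,v)|^2<1/2$ for $0\le t\le6\sqrt n$.
\end{lemma}
\begin{proof}
The Jacobi--Anger expansion gives $S(h)=\sum_{\ell\equiv h\ (\mathrm{mod}\ M)}i^\ell J_\ell(2t)$, where $J_\ell$ now denotes the Bessel function. Since $|J_\ell(2t)|\le t^{|\ell|}/|\ell|!$, the terms with $|\ell|\ge4N/5$ contribute $o(1)$ in total. We have $u+v\in\{N,4N/5,6N/5\}$, so (\ref{fold}) gives
\[
|U(t)(u,v)|=|J_{|u-v|}(2t)|+o(1).
\]
Landau \cite{Lan} proved that $|J_\ell(y)|\le0.675\,\ell^{-1/3}$ for all $\ell>0$ and $y\ge0$. Since $0.675^2<1/2$, the lemma follows.
\end{proof}

\subsection{Eigenvalue condition}

In a path, some eigenvalues have small weight at $u$ and others are missing from the support. The next lemma recovers enough control of the phases to use Lemma~\ref{lem:cos}.

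\begin{lemma}\label{lem:bulk}
Let $u,v$ be a pair in (P1)--(P4) with leakage at most $\eps$ at time $t$. There are $L\in\{N,2N/5\}$ with $\varphi(L)\ge L/3$, a number $X\in\{t/\pi,2t/\pi\}$, reals $\beta,\xi$ and an index $j_0$ such that the numbers $y_j=\|X\cos(2\pi j/L+\beta)-\xi\|$, for $j\in\Z_L$, satisfy
\[
\frac1L\sum_jy_j^2\le C\eps^{1/3}+\frac1L,\qquad\sum_{j\ne j_0}y_j^2\le Cn^3\eps.
\]
\end{lemma}
\begin{proof}
We may assume $\eps\le1$. In (P4), use the $L=2^{k+1}$ indices $j\equiv1\pmod5$ in $\Z_M$. Each has weight at least $\sin^2(\pi/5)/N$. So Lemma~\ref{lem:align} shows that the mean of $\|x\theta_j-\xi\|^2$ over them is $O(\eps)$, which suffices.

In (P1)--(P3), use the $L=N$ odd indices $j\in\Z_M$. All sums below are over these indices. Write $u/N=a/Q$ in lowest terms, and note that $Q\ge3$ because $u\ne v$. Put $s_j=|\sin(\pi ja/Q)|\ge2\|ja/Q\|$. Lemma~\ref{lem:align} gives a real $\xi$ such that $z_j=\|x\theta_j-\xi\|$ satisfies
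\begin{equation}\label{weighted}
\frac1N\sum_js_j^2z_j^2\le\frac\eps4.
\end{equation}
The residue of $ja$ modulo $Q$ is uniformly distributed over all residues if $Q$ is odd, and over the odd residues if $Q$ is even. So the proportion of $j$ with $0<\|ja/Q\|\le\eps^{1/3}$ is at most $4\eps^{1/3}$. Use $z_j\le1/2$ for these indices and (\ref{weighted}) for the others. This gives the first inequality below. The second follows from (\ref{weighted}), since $s_j\ge2/N$ whenever $s_j\ne0$:
\begin{equation}\label{visible}
\frac1N\sum_{s_j\ne0}z_j^2\le2\eps^{1/3},\qquad\sum_{s_j\ne0}z_j^2\le N^3\eps.
\end{equation}
If $Q$ is even, no odd $j$ has $s_j=0$. In (P1), the only such index is $j=N$, and we take it as the exceptional one. In both cases we are done, with $X=t/\pi$.

The remaining case is (P3) with $Q=p$. Here $N$ is even, $\theta_{j+N}=-\theta_j$ and $s_{j+N}=s_j$. So $z_j'=\|2x\theta_j\|$ is at most $z_j+z_{j+N}$. It follows that (\ref{weighted}) and (\ref{visible}) hold for $z_j'$, with the right sides multiplied by $4$.

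Let $j$ be an odd multiple of $p$. Since $M/p=2^{k+1}$, the indices $j_i=j+iM/p$ for $1\le i<p$ are odd and cover the nonzero residues modulo $p$. Moreover $\theta_j=-\sum_i\theta_{j_i}$. By the Cauchy--Schwarz inequality and the identity $\sum_is_{j_i}^{-2}=(p^2-1)/3$,
\[
z_j'^2\le\Big(\sum_iz'_{j_i}\Big)^2\le p^2\sum_is_{j_i}^2z_{j_i}'^2.
\]
Different multiples of $p$ use disjoint sets of indices $j_i$. Summing over them, and also using the trivial bound, we obtain
\[
\frac1N\sum_{p\mid j}z_j'^2\le\min\{p^2\eps,\ 1/p\}\le\eps^{1/3},\qquad\sum_{p\mid j}z_j'^2\le N^3\eps.
\]
The lemma follows with $X=2t/\pi$ and $\xi=0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:paths}.}
The first lower bound follows from Lemma~\ref{lem:early} and Theorem~\ref{thm:disp}. The upper bound follows from Lemma~\ref{lem:upper}, with $\Delta=2$ and $d=\varphi(2N)/2\le n$.

Let $t$ be an admissible time for $T(\eps)$. By the first lower bound, the number $X$ in Lemma~\ref{lem:bulk} is at least $1$. The first part of Lemma~\ref{lem:cos}, with $\sigma^2=C\eps^{1/3}+1/L$, gives
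\[
t\ge c\exp\big(c\min\{n,\eps^{-1/3}\}\big).
\]
As for cycles, the factor in front is absorbed using the first lower bound. If $\eps\le n^{-4}$, the second part of Lemma~\ref{lem:cos} applies with $\delta^2=Cn^3\eps\le C\eps^{1/4}$, and gives $t\ge\eps^{-cn}$ for large $n$.
\qed

\medskip
It remains to verify (\ref{table}) for paths. In (P1), one group consists of the $(N-1)/2$ numbers $2\cos(2\pi i/N)$ with $1\le i\le(N-1)/2$. These are linearly independent over $\Q$, and the other group consists of their negatives. The differences within the groups span the combinations with coefficient sum $0$. So $r=(N-3)/2$ and $r'=r+1$.

In the other families each group is closed under negation, since $\theta_{j+N}=-\theta_j$. So $r=r'$ is the dimension of the span of the support. In (P2), the numbers $\theta_j$ with $1\le j<N/2$ are independent, and $\theta_j$ is in the support exactly when $N/\gcd(u,N)$ does not divide $j$. Counting these indices gives the stated value. In (P3), and in (P4) with $p=5$, the support contains every $\theta_j$ with $p\nmid j$. The relation $\theta_j=-\sum_{i=1}^{p-1}\theta_{j+iM/p}$ expresses the others in terms of these. The span is thus $\Q(\theta_1)$, which has dimension $\varphi(2N)/2$.

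\begin{remark}
The exponent $1/3$ in Theorem~\ref{thm:paths} comes only from the eigenvalues of small weight. In (P4) there are none in the support, and the proof gives the bounds of Theorem~\ref{thm:cycles}.
\end{remark}

\end{document}
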